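\documentclass[aps,prb,notitlepage,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bbm,hyperref}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\newtheorem*{theorem}{Theorem}

\begin{document}

\title{Thin Walls in Tensor Networks:\\Optimal anyon-permuting domain walls for all quantum doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smallest bond dimension of a matrix product operator (MPO) that realizes a given anyon-permuting symmetry on the virtual level of a $G$-injective projected entangled pair state. For every finite group $G$ and every unitary symmetry, it is the least degree of a projective representation specified by the symmetry. We construct translation invariant walls that attain this value after blocking at most two bonds, and with no blocking when $G$ is nilpotent. The matching lower bound assumes neither unitarity nor translation invariance. On the standard bond space, an MPO of smaller bond dimension has exponentially small overlap with every unitary wall. Of the 72 symmetries of the color code, 6 need bond dimension one, 48 need two and 18 need four.
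\end{abstract}

\maketitle

The anyons of a topological phase can often be permuted without changing their fusion or braiding. Such an anyon-permuting symmetry (APS) defines a transparent domain wall~\cite{KK}. In a topological code, sweeping the wall across the lattice applies a logical gate~\cite{Yoshida}, and the ends of an open wall are twists that can store quantum information~\cite{Bombin}.

Bridgeman, Bartlett and Doherty~\cite{BBD} realized these walls as matrix product operators (MPOs) on the virtual bonds of a projected entangled pair state (PEPS), leaving the PEPS tensors unchanged. They found MPOs for all APS of the toric and color codes, and raised the problem of extending this to the quantum double~\cite{Kitaev} of a general group.

The existence of walls is now well understood. MPOs for domain walls and dualities can be written in terms of $F$-symbols~\cite{WBV,LFHSV,LDOV}. Locality preserving dualities of a symmetric chain induce APS~\cite{Jones}, and for the regular representation of a group they are classified, up to circuits, by the APS and an index~\cite{MLC,JSW}. Li and Song give constant depth circuits for all APS of a quantum double by composing three kinds of generators~\cite{LiSong}. General frameworks for the associated non-invertible operators have also been proposed~\cite{Inamura,SS}.

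The cost of a wall in a tensor network is its bond dimension. A single APS has infinitely many walls, since any of them can be dressed with symmetric circuits and shifts. To our knowledge, the least bond dimension among them has not been determined. Lower bounds are known for locality preserving unitaries, from their index~\cite{GPC} or from a projective symmetry of the bond~\cite{GSSC}, but walls that exchange charge with flux are not of this kind. For on-site realizations of anomaly-free symmetries the bond dimension equals the quantum dimension~\cite{Meng}. That number is only $\sqrt2$ for the toric code wall, and we will see that it can be too small by an arbitrarily large factor.

In this paper, we find the exact optimum for every APS of every finite group. We associate a finite dimensional algebra to the symmetry and show that the bond space of any wall must support a representation of it. We then build a wall whose bond space is the smallest representation. Its tensor is obtained from one linear equation, with no decomposition of the symmetry into generators.

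Several ingredients are borrowed. The algebra is the linking algebra of a monoidal equivalence~\cite{BDV}, and its description by a subgroup and a cocycle is due to Davydov~\cite{Davydov}. The lower bound extends the degeneracy argument for symmetry protected phases~\cite{Pollmann}. The construction is modelled on the generalized translations of Ref.~\cite{JonesLim}, and projective representations have served as bond spaces of duality MPOs before~\cite{LDOV,VD}.

We proceed as follows. Section~\ref{S:review} fixes notation and defines a domain wall. Section~\ref{S:algebra} introduces the algebra and states the theorem. We construct the optimal walls in Section~\ref{S:construction} and prove the lower bound in Section~\ref{S:lower}. Section~\ref{S:examples} evaluates the optimum in examples, and Section~\ref{S:conclusions} lists what remains open. Approximate walls are treated in Appendix~\ref{A:approx}, and blocking in Appendix~\ref{A:degrees}.

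\section{Review: Quantum doubles and PEPS}\label{S:review}

This section recalls the anyons of a quantum double and their strings on the virtual level of a PEPS. We then say what it means for an operator to permute them.

\subsection{Anyons and anyon-permuting symmetries}

Let $G$ be a finite group with identity $e$. An anyon, not necessarily simple, is a finite dimensional Hilbert space $a=\bigoplus_{h\in G}a_h$ with a unitary action of $G$ such that $ga_h=a_{ghg^{-1}}$. Vectors in $a_h$ have flux $h$. A map of anyons is a linear map that commutes with $G$ and preserves flux. Fusion is the tensor product, under which fluxes multiply, and the vacuum is $1=\CC$. The braiding is
\begin{align}
c(\xi\otimes\xi')=h\xi'\otimes\xi,\qquad \xi\in a_h .
\end{align}
The dimensions $d_a$ of the simple anyons obey $\sum_a d_a^2=|G|^2$.

An APS is a braided autoequivalence $\varphi$ of this category, which can always be taken unitary~\cite{Reutter}. It acts on anyons and on their maps, and it preserves dimensions. It comes with natural, associative unitary maps
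\begin{align}
J:\varphi(a)\otimes\varphi(b)\to\varphi(a\otimes b),\qquad \varphi(c)J=Jc ,
\end{align}
which we take to be trivial when either anyon is the vacuum. For abelian $G$, an APS amounts to a permutation of the anyons that preserves fusion and spin~\cite{ENO}.

We write $\ket i$ for an orthonormal basis of $a$ with definite fluxes $h_i$, and $\ket j$ for such a basis of $\varphi(a)$ with fluxes $g_j$.

\subsection{Strings on the virtual level}

Each bond of a $G$-injective PEPS carries a unitary representation $u$ on a space $V$ that contains every irreducible representation~\cite{SCP}. A closed curve crosses a ring of $n$ bonds, and the patch it encloses is supported on the invariant subspace of $V^{\otimes n}$. We use nothing else about the tensors, so they need not be at a fixed point.

For the standard quantum double PEPS, including those of Ref.~\cite{BBD}, $V$ is the regular representation $\CC[G]$. This is real, so bond orientations play no role. Blocking two bonds gives $|G|$ copies of $\CC[G]$ and does not change the state.

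Let $P$ be an arc of the ring. A \emph{string end} of type $a$ in $P$ is a $G$-intertwiner
\begin{align}
x=\sum_i x_i\otimes\ket i:\ V^{\otimes P}\to V^{\otimes P}\otimes a .
\end{align}
In terms of the components $x_\xi=\bra\xi x$, this means $u_hx_\xi u_h^\dagger=x_{h\xi}$, with $u_h$ acting on all of $P$. We denote the space of string ends by $E_a(P)$. In particular, $E_1(P)$ is the algebra of invariant operators on $P$.

The string leaves $P$ to the right. When the arc is enlarged, we therefore tensor $x_i$ with $\one$ on each new bond to the left and with $u_{h_i}$ on each new bond to the right. String ends can be fused, and two of the same type can be joined:
\begin{align}
xy&=\sum_{i,k}x_iy_k\otimes\ket i\ket k\in E_{a\otimes b}(P),\\
y^\dagger x&=\sum_iy_i^\dagger x_i\in E_1(P).
\end{align}
Both operations commute with enlargement. If $x$ and $y$ sit at distant bonds, $y^\dagger x$ is the usual string of $u_h$ operators that inserts a pair of anyons into the PEPS.

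A family $x^s\in E_a(P)$ is \emph{complete} if
\begin{align}
\sum_s x^s_i\,x^{s\dagger}_{i'}=\delta_{ii'}\one .\label{complete}
\end{align}
Complete families exist on a single bond, because each irreducible summand of $V\otimes a$ also occurs in $V$. Enlargements and products of complete families are complete.

\subsection{Domain walls}

A wall should turn strings of type $a$ into strings of type $\varphi(a)$, move their ends by a bounded distance, and respect fusion. Let $P^+$ be the arc $P$ enlarged by $r$ bonds on each side.

A nonzero operator $W$ on $V^{\otimes n}$ is a \emph{wall for $\varphi$ of range $r$} if, for $|P|+2r\le n$, there are linear maps $\theta:E_a(P)\to E_{\varphi(a)}(P^+)$ that commute with enlargement and satisfy
\begin{align}
\theta(fx)&=\varphi(f)\theta(x),\label{nat}\\
\theta(xy)&=J\theta(x)\theta(y),\qquad\theta(\one)=\one,\label{mult}\\
Wo&=\theta(o)W,\qquad o\in E_1(P).\label{wall}
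\end{align}
Here $f$ is any map of anyons. We call the wall \emph{unitary} if also
\begin{align}
\theta(y^\dagger x)=\theta(y)^\dagger\theta(x).\label{unitary}
\end{align}

These conditions are the finite size form of the standard way in which a duality of a spin chain induces an APS~\cite{Jones,JSW}. For the toric code, they say that $W$ exchanges pairs of $X$ operators with strings of $Z$ operators, as in Ref.~\cite{BBD}. They do not require $W$ to be translation invariant or to have any particular tensor network form.

\section{The bond algebra of a symmetry}\label{S:algebra}

We now define the algebra that controls the bond dimension. After working out its structure, we state the main result.

\subsection{Definition}

Let $\Lambda$ be spanned by symbols $[\eta,\xi]$ with $\xi\in a$ and $\eta\in\varphi(a)$, linear in $\xi$ and antilinear in $\eta$. The relations and the product are
\begin{align}
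[\eta,f\xi]&=[\varphi(f)^\dagger\eta,\xi],\label{rel1}\\
[\eta,\xi]\,[\eta',\xi']&=[J(\eta\otimes\eta'),\xi\otimes\xi'],\label{rel2}
\end{align}
and the vacuum symbol is the unit. We use the following fact about unitary monoidal equivalences (Theorem~3.9 of Ref.~\cite{BDV}). The symbols $[j,i]$ of the simple anyons form a basis of $\Lambda$, and $\Lambda$ is a $*$-algebra with a faithful state in which each matrix $([j,i])_{ji}$ is unitary. The involution replaces $\eta$ and $\xi$ by the conjugate vectors in the antiparticles. Thus $\Lambda$ is a C$^*$-algebra of dimension $|G|^2$.

We define $\chi=\chi(\varphi)$ to be the least dimension of a nonzero unital representation of $\Lambda$.

\subsection{Subgroup and cocycle}

The following description is Davydov's~\cite{Davydov}. We derive it in our conventions, since the construction depends on them.

Let $\Gamma=G\times G$. Give $[\eta,\xi]$ degree $(g,h)$ when $\eta$ has flux $g$ and $\xi$ has flux $h$. This grades $\Lambda$ by $\Gamma$, and the involution inverts degrees. The group $\Gamma$ also acts by automorphisms, $(g,h)\cdot[\eta,\xi]=[g\eta,h\xi]$. Applying Eqn.~\ref{rel1} with $f=c$ to Eqn.~\ref{rel2}, and using $\varphi(c)J=Jc$, gives
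\begin{align}
\lambda\lambda'=(\gamma\cdot\lambda')\lambda\quad\text{if $\lambda$ has degree $\gamma$.}\label{comm}
\end{align}

The vacuum is the only simple anyon containing an invariant vector of trivial flux. Hence:
\begin{itemize}
\item[($\star$)] An element of degree $(g,e)$ that is fixed by $e\times G$ is a multiple of the unit. The same holds with the two factors exchanged.
\end{itemize}

By Eqn.~\ref{comm}, the subalgebra of degree $(e,e)$ is central. Its minimal projections are permuted by $\Gamma$. By ($\star$), their sum over an orbit of either factor of $\Gamma$ is the unit, so each factor acts transitively. Fix one such projection $\varepsilon$ and let $L\subseteq\Gamma$ be its stabilizer. By transitivity, both coordinate maps $L\to G$ are onto.

Let $\lambda\in\varepsilon\Lambda$ be nonzero of degree $\gamma$. Eqn.~\ref{comm} with $\lambda'=\varepsilon$ shows that $\gamma\in L$. Moreover $\lambda^*\lambda\in\CC\varepsilon$, so $\lambda$ is proportional to a unitary of $\varepsilon\Lambda$, and each degree occurs at most once. Since $\dim\varepsilon\Lambda=|\Gamma|/[\Gamma:L]=|L|$, each $\gamma\in L$ occurs exactly once. Choosing a unitary $\lambda_\gamma$ in each degree, with $\lambda_{(e,e)}=\varepsilon$, we obtain
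\begin{align}
\lambda_\gamma\lambda_{\gamma'}=\psi(\gamma,\gamma')\lambda_{\gamma\gamma'}
\end{align}
for a 2-cocycle $\psi$. The algebra $\Lambda$ is a sum of copies of $\varepsilon\Lambda$. Therefore \emph{$\chi$ is the least degree of a $\psi$-projective representation of $L$.}

Finally, set $N_1=L\cap(G\times e)$ and $N_2=L\cap(e\times G)$. These subgroups commute with each other, so the commutator of the $\lambda_\gamma$ is a bicharacter
\begin{align}
N_1\times N_2\to U(1).\label{pairing}
\end{align}
It is nondegenerate. Indeed, suppose $\gamma\in N_1$ pairs trivially with $N_2$. By Eqn.~\ref{comm}, $N_2$ fixes $\lambda_\gamma$. The images of $\lambda_\gamma$ under the cosets $(e\times G)/N_2$ lie in different summands of $\Lambda$. Their sum is nonzero, has degree $\gamma$ and is fixed by $e\times G$, so $\gamma$ is trivial by ($\star$). The argument for $N_2$ is the same. Hence $N_1$ and $N_2$ are dual abelian groups. We write $|N|$ for their order, so that $|L|=|G||N|$.

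\subsection{The optimal bond dimension}

Inner products and norms of operators are Hilbert--Schmidt throughout.

\begin{theorem}
Let $G$ be a finite group and $\varphi$ an APS of its quantum double.

(a) Let $V$ consist of $m$ copies of $\CC[G]$, where
\begin{align}
\text{$\chi$ divides $md$}\label{divides}
\end{align}
for the degree $d$ of every irreducible $\psi$-projective representation of $L$. This always holds for $m=|G|$. It holds for $m=1$ if $G$ is nilpotent or has cyclic Sylow subgroups. Then there is an MPO tensor of bond dimension $\chi$ which, for every $n\ge3$, generates a unitary wall $W$ for $\varphi$ of range one. The operator $W/\sqrt{|N|}$ restricts to a unitary on the invariant subspace.

(b) Let $V$ be any representation containing all irreducibles, and let $W$ be any wall for $\varphi$ of range $r$. Its operator Schmidt rank between two complementary arcs, each of at least $4r+2$ bonds, is at least $\chi^2$. Every MPO for $W$ then has bond dimension at least $\chi$.

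(c) Let $V$ be a multiple of $\CC[G]$ and let $W$ be a unitary wall for $\varphi$ of range $r$. Every periodic MPO $O$ of bond dimension $\chi'<\chi$, with arbitrary site dependent tensors, satisfies
\begin{align}
|\langle W,O\rangle|\le(\chi'/\chi)^{\lfloor n/(8r+4)\rfloor}\,\|W\|\,\|O\| .
\end{align}
\end{theorem}

\section{Optimal domain wall operators}\label{S:construction}

Here we prove part (a), leaving the sufficient conditions for Eqn.~\ref{divides} to Appendix~\ref{A:degrees}. We first find the tensor, then show that it permutes the anyons, and finally close the wall or leave it open. Elements of $L$ are always written $\gamma=(g,h)$, and $D=\dim V=m|G|$.

\subsection{The MPO tensor}

The bond space $B$ is a $*$-representation of $\varepsilon\Lambda$ of dimension $\chi$. Let $\pi(\gamma)$ be the action of $\lambda_\gamma$. A symbol $[j,i]$ acts on $B$ as a multiple of $\pi(g_j,h_i)$, or as zero if $(g_j,h_i)\notin L$.

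Let $\RR\subseteq\End B$ be the commutant of $\pi(N_2)$. It is preserved by conjugation with $\pi(L)$. Since the pairing (\ref{pairing}) is nondegenerate, the decomposition of $\End B$ into eigenspaces for conjugation by $\pi(N_2)$ is
\begin{align}
\End B=\bigoplus_{\gamma\in N_1}\RR\,\pi(\gamma).\label{decomp}
\end{align}
An operator that acquires a nontrivial phase under a conjugation is traceless. For $R\in\RR$ and nontrivial $\gamma$, this gives
\begin{align}
\begin{aligned}
\Tr R\pi(\gamma)&=0\quad\text{if }\gamma\in N_1,\\
\Tr\pi(\gamma)&=0\quad\text{if }\gamma\in N_2 .
\end{aligned}\label{traceless}
\end{align}

The tensor will move the algebra $\RR$ from the MPO bond onto the PEPS bond, so we need an action of $\RR$ on $V$. Let $z$ be the unitary projective representation of $L$ with cocycle $\bar\psi$ that contains each irreducible of degree $d$ exactly $md/\chi$ times. These multiplicities are integers by Eqn.~\ref{divides}. They are $m/\chi$ times those of the twisted regular representation, so $\Tr z(\gamma)$ equals $m|L|/\chi$ at the identity and vanishes elsewhere.

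The product $\pi\otimes z$ is a linear representation. Its $N_2$-invariant subspace carries a representation $u'$ of $L/N_2$, which we identify with $G$ by the first coordinate. It also carries the $*$-representation $\rho(R)=R\otimes\one$ of $\RR$. These satisfy
\begin{align}
u'_g\,\rho(R)\,u_g'^\dagger&=\rho\big(\pi(\gamma)R\pi(\gamma)^\dagger\big),\label{cov}\\
\Tr\rho(R)u'_g&=\frac1{|N|}\sum_{h:\,(g,h)\in L}\Tr[R\pi(g,h)]\,\Tr z(g,h)\nonumber\\
&=\delta_{g,e}\,\frac D\chi\Tr R .\label{char}
\end{align}
Taking $R=\one$ shows that $u'$ has the character of $u$. We may therefore identify the invariant subspace with $V$, and $u'$ with $u$.

Our MPO tensor is any unitary $T$ on $B\otimes V$ that solves
\begin{align}
\boxed{\,T\,\big(R\pi(\gamma)\otimes u_h\big)=\big(\pi(\gamma)\otimes\rho(R)u_g\big)\,T\,}\label{rule}
\end{align}
for all $R\in\RR$ and $\gamma\in L$. To see that one exists, note that the two bracketed expressions define $*$-representations of the same finite dimensional C$^*$-algebra, the $\psi$-twisted crossed product of $\RR$ by $L$. On the right this uses Eqn.~\ref{cov}. Their characters are
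\begin{align}
\delta_{h,e}\,D\Tr R\pi(\gamma)\quad\text{and}\quad\delta_{g,e}\,\frac D\chi\Tr R\,\Tr\pi(\gamma).
\end{align}
By Eqn.~\ref{traceless}, both equal $D\Tr R$ for trivial $\gamma$ and vanish otherwise. The representations are thus unitarily equivalent.

Let $T_p$ act on $B$ and on bond $p$. For an arc $P=[p,q]$, put $T_P=T_pT_{p+1}\cdots T_q$. The wall is
\begin{align}
W=\Tr_B\,T_1T_2\cdots T_n .
\end{align}
Two consequences of Eqn.~\ref{rule} will be used repeatedly:
\begin{align}
T_P\big(\pi(\gamma)\otimes u_h^{\otimes P}\big)T_P^\dagger&=\pi(\gamma)\otimes u_g^{\otimes P},\label{push}\\
T(R\otimes\one)T^\dagger&=\one\otimes\rho(R).\label{deposit}
\end{align}

\subsection{Action on anyons}

For $x\in E_a(P)$ and $\eta\in\varphi(a)$, define the operator
\begin{align}
\hat x_\eta=\sum_i[\eta,i]\otimes x_i
\end{align}
on $B\otimes V^{\otimes P}$. It does not depend on the basis of $a$. By Eqn.~\ref{comm}, conjugation with $\pi(\gamma)$ sends $[\eta,\xi]$ to $[g\eta,h\xi]$. Hence conjugation with $\pi(\gamma)\otimes u_h^{\otimes P}$ sends
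\begin{align}
\hat x_\eta\mapsto\hat x_{g\eta}.\label{hatcov}
\end{align}

Take $\gamma\in N_2$, so that $g=e$. Eqns.~\ref{push} and \ref{hatcov} show that $T_P\hat x_\eta T_P^\dagger$ commutes with $\pi(\gamma)\otimes\one$. It therefore lies in $\RR\otimes\End V^{\otimes P}$. By Eqn.~\ref{deposit}, one more tensor removes it from $B$ entirely. With $P'=[p-1,q]$, we can thus define $\theta(x)$ by
\begin{align}
T_{P'}\,\hat x_\eta\,T_{P'}^\dagger=\one\otimes\theta(x)_\eta .\label{theta}
\end{align}
Every $g\in G$ is the first coordinate of some $\gamma\in L$, so Eqns.~\ref{push} and \ref{hatcov} give $\theta(x)\in E_{\varphi(a)}(P')$.

We check the conditions for a wall in turn. Enlarging $P$ to the left adds a tensor that commutes with the right side of Eqn.~\ref{theta}. Enlarging it to the right multiplies $x_i$ by $u_{h_i}$, and Eqn.~\ref{push} gives
\begin{align}
T\big([j,i]\otimes u_{h_i}\big)T^\dagger=[j,i]\otimes u_{g_j}.
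\end{align}
This is the string belonging to $\varphi(a)$. So $\theta$ commutes with enlargement.

Eqns.~\ref{rel1} and \ref{rel2} give
\begin{align}
\widehat{fx}_\eta=\hat x_{\varphi(f)^\dagger\eta},\qquad\widehat{xy}_{J(\eta\otimes\eta')}=\hat x_\eta\,\hat y_{\eta'},
\end{align}
and unitarity of the matrix $([j,i])$ gives $\sum_j\hat y_j^\dagger\hat x_j=\one\otimes y^\dagger x$. Conjugating with $T_{P'}$ yields Eqns.~\ref{nat}, \ref{mult} and \ref{unitary}.

For $o\in E_1(P)$, Eqn.~\ref{theta} reads $T_{P'}\,o=\theta(o)T_{P'}$. Multiplying by the remaining tensors and tracing over $B$ gives Eqn.~\ref{wall}, for all $|P|\le n-1$.

Local operators also cross in the opposite direction. By Eqn.~\ref{push}, $T_P^\dagger oT_P$ commutes with $\pi(N_1)\otimes\one$. If $R'$ commutes with $\pi(N_1)$, then Eqns.~\ref{decomp} and \ref{rule} show that $T^\dagger(R'\otimes\one)T$ commutes with $\End B\otimes\one$. Hence $oW=Wo'$ for some $o'\in E_1([p,q+1])$.

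\subsection{Closed walls}

It remains to show that $W$ is nonzero and is unitary, up to scale, on the support of the PEPS.

By Eqns.~\ref{wall} and \ref{unitary}, $W^\dagger W$ commutes with $E_1(P)$ whenever $P$ omits one bond. The double commutant theorem then gives $W^\dagger W=\sum_hu_h^{\otimes P}\otimes b_h$, with $b_h$ acting on the omitted bond. Compare this expansion for two different omitted bonds. The $u_h$ on a third bond are linearly independent, so $b_h\propto u_h$. Thus $W^\dagger W$ is a linear combination of the $u_h^{\otimes n}$.

The coefficient of $(u_h^\dagger)^{\otimes n}$ is $D^{-n}\Tr(Wu_h^{\otimes n}W^\dagger)$. This is the trace of $\mathcal E_h^n$, where $\mathcal E_h$ is the transfer map on $\End B$,
\begin{align}
\mathcal E_h(Y)=D^{-1}\Tr_V\big[T(Y\otimes u_h)T^\dagger\big].
\end{align}
For fixed $h$, the elements $(g,h)\in L$ form a coset of $N_1$, so the operators $R\pi(g,h)$ span $\End B$ by Eqn.~\ref{decomp}. Eqns.~\ref{rule} and \ref{char} give
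\begin{align}
\mathcal E_h\big(R\pi(g,h)\big)=\delta_{g,e}\,\frac{\Tr R}\chi\,\pi(g,h).\label{transfer}
\end{align}
So $\mathcal E_h$ is an idempotent of rank one if $(e,h)\in L$, and is zero otherwise. We conclude that
\begin{align}
W^\dagger W=\sum_{(e,h)\in N_2}u_h^{\otimes n}.\label{WW}
\end{align}
By Eqn.~\ref{push}, $u_g^{\otimes n}W=Wu_h^{\otimes n}$, so $W$ preserves the invariant subspace. There $W^\dagger W=|N|$, which proves part (a).

\subsection{Defect lines}

The same tensor gives open walls $W_{v,v'}=\bra vT_1\cdots T_n\ket{v'}$, for unit vectors $v,v'\in B$. They obey Eqn.~\ref{wall} away from the ends. They are nonzero, since Eqn.~\ref{transfer} gives $\|W_{v,v'}\|^2=D^n/\chi$. The virtual symmetry acts on the end vectors by
\begin{align}
u_g^{\otimes n}\,W_{v,v'}\,(u_h^\dagger)^{\otimes n}=W_{\pi(\gamma)v,\,\pi(\gamma)v'} .
\end{align}

As a check, consider the toric code, where the virtual symmetry is $Z$. The exchange of charge and flux has $L=\ZZ_2\times\ZZ_2$ and $\pi(g,h)=X^gZ^h$. The algebra $\RR$ is spanned by $\one$ and $Z$, and we may take $\rho(Z)=X$. Eqn.~\ref{rule} is solved by the Clifford gate
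\begin{align}
\begin{aligned}
Z\otimes\one&\mapsto\one\otimes X,&\quad\one\otimes Z&\mapsto Z\otimes X,\\
X\otimes\one&\mapsto X\otimes Z,&\one\otimes X&\mapsto X\otimes\one .
\end{aligned}
\end{align}
The wall sends $Z_p$ to $X_{p-1}X_p$, and $W^\dagger W=\one+Z^{\otimes n}$. Up to orientation, this is the Ising duality of Ref.~\cite{BBD}. The end vectors that define twists there are the eigenvectors of $\pi(1,1)=XZ$.

\section{Lower bound on the bond dimension}\label{S:lower}

We now prove part (b). A string that crosses a cut of the wall can be ended on either side of that cut. Comparing the two choices will produce an action of $\Lambda$ on the Schmidt space.

\subsection{Moving a string end across a cut}

Place a cut between bonds $0$ and $1$. Let $p=-r$, $q=r+1$ and $Q=[p,q]$. Then $\{p\}^+$ ends at the cut and $\{q\}^+$ begins there. We call $Q^+$, which has $4r+2$ bonds, the \emph{window} of the cut. We will use Eqn.~\ref{wall} only for $o\in E_1(Q)$.

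Choose complete families $x^s\in E_a(\{p\})$ and $y^t\in E_a(\{q\})$, and enlarge them to $Q$. The operators $o^{ts}=y^{t\dagger}x^s$ are invariant. Completeness gives
\begin{align}
x^s=\sum_ty^to^{ts},\qquad\sum_so^{ts}x_i^{s\dagger}=y_i^{t\dagger}.
\end{align}
Using Eqns.~\ref{mult} and \ref{wall}, we find
\begin{align}
\sum_s\theta(x^s)_jWx_i^{s\dagger}&=\sum_{s,t}\theta(y^t)_j\,W\,o^{ts}x_i^{s\dagger}\nonumber\\
&=\sum_t\theta(y^t)_jWy_i^{t\dagger}.\label{move}
\end{align}

To the right of the cut, $x_i^s$ acts only by the unitary string $U_i=u_{h_i}^{\otimes[1,q]}$. Likewise, $\theta(x^s)_j$ acts there only by $U_j'=u_{g_j}^{\otimes[1,q+r]}$. Moving these strings to the other side of Eqn.~\ref{move} gives
\begin{align}
A_{ji}(W)=A'_{ji}(W),\label{AA}
\end{align}
where
\begin{align}
A_{ji}(w)&=\sum_s\theta(x^s)_j\,w\,x_i^{s\dagger},\label{Adef}\\
A'_{ji}(w)&=\sum_tU_j'^\dagger\,\theta(y^t)_j\,w\,y_i^{t\dagger}U_i .
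\end{align}
In Eqn.~\ref{Adef} the strings now stop at the cut. Thus $A_{ji}$ acts on the left half of the window, and $A'_{ji}$ on the right half.

\subsection{The Schmidt space is a representation}

Let $I$ be the arc to the left of the cut and $I^c$ its complement. Write an operator Schmidt decomposition as $W=\sum_\mu w_\mu\otimes w'_\mu$. Let $\Sigma$ and $\Sigma'$ be the spans of the $w_\mu$ and of the $w'_\mu$. By Eqn.~\ref{AA}, $A_{ji}$ preserves $\Sigma$ and $A'_{ji}$ preserves $\Sigma'$. In these bases, their matrices are transposes of each other.

Since $\{p\}^+\subseteq I$, every $w\in\Sigma$ satisfies
\begin{align}
wo=\theta(o)w,\qquad o\in E_1(\{p\}).\label{local}
\end{align}
We claim that $[j,i]\mapsto A_{ji}$ is a representation of $\Lambda$ on $\Sigma$. Write $A^a$ for the matrix $(A_{ji})$ belonging to the anyon $a$.

Let $f:a\to b$ be a map of anyons, and let $v^t\in E_b(\{p\})$ be complete. Then $fx^s=\sum_tv^t(v^{t\dagger}fx^s)$, and the factor in brackets is invariant. Eqns.~\ref{nat}, \ref{mult} and \ref{local} give
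\begin{align}
\varphi(f)A^a(w)&=\sum_{s,t}\theta(v^t)\,w\,v^{t\dagger}fx^sx^{s\dagger}\nonumber\\
&=A^b(w)f .
\end{align}
This is the relation (\ref{rel1}). Taking $f$ to be the identity shows that $A^a$ does not depend on the complete family.

We may therefore compute $A^{a\otimes b}$ from the products $x^sv^t$. By Eqn.~\ref{mult}, the entries of $J^\dagger A^{a\otimes b}(w)$ are
\begin{align}
\sum_{s,t}\theta(x^s)_j\theta(v^t)_l\,w\,v_k^{t\dagger}x_i^{s\dagger}=A^a_{ji}\big(A^b_{lk}(w)\big).
\end{align}
This is the product (\ref{rel2}). The complete family $\{\one\}$ shows that the vacuum symbol acts as the identity, which proves the claim.

Since $W\ne0$, it follows that $\dim\Sigma\ge\chi$. This also applies to an open defect line, which therefore needs bond dimension $\chi$ at every cut whose window avoids the ends.

\subsection{Two cuts}

On a ring there is a second cut, with $I^c$ on its left. It gives a representation of $\Lambda$ on $\Sigma'$, and by transposition a representation of the opposite algebra $\Lambda^{\rm op}$ on $\Sigma$. By Eqn.~\ref{AA}, the latter is implemented by maps supported in the second window.

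The two windows are disjoint when both arcs have at least $4r+2$ bonds. The two actions on $\Sigma$ then commute, so $\Sigma$ is a nonzero representation of $\Lambda\otimes\Lambda^{\rm op}$. Every such representation has dimension at least $\chi^2$. An MPO of bond dimension $\chi'$ has Schmidt rank at most $\chi'^2$ across two cuts, and part (b) follows.

The argument never used that different bonds carry the same representation, or that the maps $\theta$ in different windows are related.

\section{Examples}\label{S:examples}

In many cases $\chi$ can be read directly from the permutation of the anyons. We work this out for abelian groups, for the color code, and for a family of nonabelian groups.

\subsection{Abelian quantum doubles}

For abelian $G$, the simple anyons are pairs $a=(h_a,\zeta_a)$ of a flux and a character. They form an abelian group, written additively. The mutual statistics $M(a,b)=\zeta_a(h_b)\zeta_b(h_a)$ is nondegenerate and is preserved by $\varphi$. Let $F$ be the projection of an anyon onto its flux part.

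The algebra $\Lambda$ is a twisted group algebra of the anyon group. By Eqn.~\ref{comm}, the symbols of $a$ and $b$ commute up to the phase
\begin{align}
\frac{M(Fa,b)}{M(F\varphi a,\varphi b)}=M(Fa-\varphi^{-1}F\varphi a,\,b).
\end{align}
The radical of this form is $\ker(\varphi F-F\varphi)$. For an abelian group, the square of every irreducible projective degree is the index of the radical~\cite{Karp}. Hence
\begin{align}
\chi(\varphi)=\sqrt{|\im\varphi_{\rm cf}|\;|\im\varphi_{\rm fc}|}\,,\label{abelian}
\end{align}
where $\varphi_{\rm cf}=(1-F)\varphi F$ takes fluxes to charges and $\varphi_{\rm fc}=F\varphi(1-F)$ takes charges to fluxes.

The full exchange of charge and flux has $\chi=|G|$. The duality walls of Ref.~\cite{BBD} for cyclic groups are therefore optimal.

\subsection{Color code}

For $G=\ZZ_2\times\ZZ_2$, the nine nontrivial bosons are labelled by a color and a Pauli operator. The 72 symmetries permute the colors, permute the Pauli labels, and may exchange the two kinds of label~\cite{Yoshida,Kesselring}. In the PEPS of Ref.~\cite{BBD}, the red bosons are the pure charges and the blue bosons are the pure fluxes.

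The number $|\im\varphi_{\rm fc}|$ is 1 if red is preserved, 4 if red is sent to another color, and 2 if red is sent to a Pauli label. The same holds for $|\im\varphi_{\rm cf}|$ with blue in place of red. Eqn.~\ref{abelian} gives the following values.
\begin{center}
\begin{tabular}{lcc}
Action on colors&Number of APS&$\ \chi\ $\\\hline
All fixed&6&1\\
Exchanged with Pauli labels&36&2\\
Green swapped with red or blue&12&2\\
Red and blue both change color&18&4
\end{tabular}
\end{center}
In Ref.~\cite{BBD}, the symmetries in the third row are products containing the Ising duality at least twice, so stacking the generators gives bond dimension at least four. Eqn.~\ref{rule} realizes them with bond dimension two. For the last row, no choice of wall can do better than four.

\subsection{Nonabelian groups}

Appendix~\ref{A:degrees} shows that, in general,
\begin{align}
\chi=\sqrt{|N|}\;\sqrt{[G:K]}\;k_{\min},\label{general}
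\end{align}
where $K$ is a subgroup of $G$ and $k_{\min}$ is the least degree of a projective representation of $K$ with a certain cocycle. By Eqn.~\ref{WW}, the first factor is the quantum dimension of the operator $W$.

That factor is visible in the permutation. The subalgebra of $\Lambda$ of degree $(e,e)$ has dimension $[\Gamma:L]=|G|/|N|$. Hence $|G|/|N|=\sum d_a^2$, summed over the simple pure charges that remain pure charges. The remaining factors can be arbitrarily large. For $G=\ZZ_q\times\ZZ_q$, the APS that attaches charge to flux through a nondegenerate alternating form has $|N|=1$, while Eqn.~\ref{abelian} gives $\chi=q$.

If all Sylow subgroups of $G$ are cyclic, then $\chi=|N|$, again by Appendix~\ref{A:degrees}. For example, the double of $S_3$ has an APS that exchanges its two dimensional charge with a flux~\cite{BSW}. The two one dimensional charges are fixed, so $\chi=6/2=3$.

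Finally, $\chi=1$ exactly when $\varphi$ is induced by an automorphism of $G$. An automorphism gives the one dimensional representation $[\eta,\xi]\mapsto\langle\eta|\xi\rangle$. Conversely, $\chi=1$ forces $|N|=1$, so $L$ is the graph of an automorphism. The scalar matrices $([j,i])$ then identify $\varphi$ with the APS induced by it, by Eqns.~\ref{rel1}--\ref{comm}. Every other symmetry needs a nontrivial bond, including the cocycle symmetries of Ref.~\cite{Soft}, which permute no anyons at all.

\section{Conclusions}\label{S:conclusions}

We have found the least bond dimension of an anyon-permuting domain wall for every symmetry of every finite group quantum double. The optimal tensor solves the local equation (\ref{rule}), and the PEPS on both sides of the wall is the original one. By part (c) of the theorem, truncating a unitary wall below this bond dimension does not even give a useful approximation.

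For a general group, we attain the bound with one tensor for each pair of bonds. We have not decided whether this blocking is necessary when Eqn.~\ref{divides} fails for $m=1$. We have also optimized each symmetry separately. Requiring the walls to multiply exactly as a group may raise the cost, since the optimal walls can include a shift.

The natural next step is the class of MPO-injective PEPS. The argument of Section~\ref{S:lower} relies mainly on completeness of string ends and on unitarity of the strings, and both have analogues there. The construction uses characters of finite groups and would need a replacement.

\appendix

\section{Approximate walls}\label{A:approx}

This appendix proves part (c). We keep the notation of Section~\ref{S:lower}, with $V=\CC[G]\otimes\CC^m$, and assume Eqn.~\ref{unitary}. Let $W$ be any nonzero operator that satisfies Eqn.~\ref{wall} for the algebras $E_1(Q)$ of two disjoint windows. We first show that each of its nonzero Schmidt values has multiplicity at least $\chi^2$.

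For both $x^s$ and $y^s$, use the complete family
\begin{align}
x_i^s=\sum_{k\in G}\bra ik\ket s\;\ket k\!\bra k\otimes\one,
\end{align}
where $\ket s$ runs over the basis of $a$. For $w,w'\in\Sigma$, Eqns.~\ref{unitary}, \ref{local} and \ref{complete} give
\begin{align}
\sum_j\langle A_{ji'}w',A_{ji}w\rangle&=\sum_{s,s'}\Tr\big[x_{i'}^{s'}w'^\dagger w\,(x^{s'\dagger}x^s)\,x_i^{s\dagger}\big]\nonumber\\
&=\Tr\Big[w'^\dagger w\sum_sx_i^{s\dagger}x_{i'}^s\Big]\nonumber\\
&=\delta_{ii'}\langle w',w\rangle .\label{iso}
\end{align}
The same computation for $A'$ on $\Sigma'$ leads to the operator $\sum_ty_i^{t\dagger}U_iU_{i'}^\dagger y_{i'}^t$. On bond $q$ this equals $\bra{i'}\kappa^{-1}\ket i\,u_\kappa$, where $\kappa=h_ih_{i'}^{-1}$. The vector $\kappa^{-1}\ket i$ has flux $h_{i'}h_ih_{i'}^{-1}$, so the matrix element vanishes unless $h_i=h_{i'}$. In that case $\kappa=e$. The operator is therefore $\delta_{ii'}\one$, and Eqn.~\ref{iso} holds for $A'$ as well.

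The square block matrix $(A_{ji})$ is an isometry by Eqn.~\ref{iso}, and so is unitary. Hence both $\sum_{j,i}A_{ji}^\dagger A_{ji}$ and $\sum_{j,i}A_{ji}A_{ji}^\dagger$ equal $d_a\one$ on $\Sigma$.

Let $\sigma$ be the reduced density matrix on $\Sigma$ of the vector $W/\|W\|$. Eqn.~\ref{AA}, together with Eqn.~\ref{iso} for $A'$, gives $\sum_{j,i}A_{ji}\sigma A_{ji}^\dagger=d_a\sigma$. Therefore
\begin{align}
\sum_{j,i}\|A_{ji}\sigma-\sigma A_{ji}\|^2=2d_a\Tr\sigma^2-2d_a\Tr\sigma^2=0 .
\end{align}
So each eigenspace of $\sigma$ is invariant under $\Lambda$. At the second cut, the same holds for the eigenspaces in $\Sigma'$. In the Schmidt bases, transposition shows that each eigenspace of $\sigma$ is also invariant under $\Lambda^{\rm op}$. Each thus has dimension at least $\chi^2$.

All eigenvalues of $\sigma$ are then at most $1/\chi^2$. In particular, every R\'enyi entropy of $\sigma$ is at least $2\log\chi$. The walls of Section~\ref{S:construction} have rank at most $\chi^2$, so they attain this value.

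Now let $W$ be a unitary wall, and choose $2\ell$ disjoint windows, where $\ell=\lfloor n/(8r+4)\rfloor$. For each window, consider the orthogonal projector onto the operators that satisfy Eqn.~\ref{wall} for all $o\in E_1(Q)$. This projector acts only on the window, and it fixes $W$.

Let $\Pi$ be the product of two such projectors. If $\Pi O\ne0$, the result above applies to it, so its normalized Schmidt weights across the two cuts are at most $1/\chi^2$. The operator $O$ has Schmidt rank at most $\chi'^2$ there. By the Eckart--Young theorem,
\begin{align}
\|\Pi O\|^2=\langle\Pi O,O\rangle\le\frac{\chi'}\chi\,\|\Pi O\|\,\|O\| .
\end{align}
The operator $\Pi O$ still has bond dimension at most $\chi'$ at the cuts of the other windows, so we can repeat this step for all $\ell$ pairs. The product of all the projectors shrinks the norm of $O$ to at most $(\chi'/\chi)^\ell\|O\|$. Since it fixes $W$, part (c) follows.

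\section{Degrees and blocking}\label{A:degrees}

Here we derive Eqn.~\ref{general} and the sufficient conditions for Eqn.~\ref{divides}. The facts about projective representations that we use can be found in Ref.~\cite{Karp}.

Since $N_2$ is abelian, its irreducible $\psi$-projective representations have a common degree $s$. If there are $t$ of them, then $ts^2=|N|$.

The second line of Eqn.~\ref{traceless} holds in every $\psi$-projective representation of $L$. The restriction of such a representation to $N_2$ therefore contains all $t$ irreducibles. By Clifford theory, they form a single orbit under $L/N_2\cong G$. Let $K\subseteq G$ be the stabilizer of one of them, so that $[G:K]=t$.

Clifford theory also provides a cocycle $\nu$ on $K$ such that the irreducible $\psi$-projective representations of $L$ correspond bijectively to the irreducible $\nu$-projective representations of $K$. A representation of $K$ of degree $k$ corresponds to one of $L$ of degree $d=tsk$. Since $ts=\sqrt{|N|\,t}$, this gives Eqn.~\ref{general}.

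Eqn.~\ref{divides} now says that $k_{\min}$ divides $mk$ for every degree $k$. There are three cases to check.

Every irreducible projective degree divides the order of the group. So $k_{\min}$ divides $|G|$, and $m=|G|$ always suffices.

If $G$ is nilpotent, so is $K$. Its twisted group algebra is the tensor product of those of its Sylow subgroups, and the degrees of each factor are powers of one prime. Then $k_{\min}$ divides every $k$, and $m=1$ suffices.

If all Sylow subgroups of $G$ are cyclic, every subgroup of $G$ has trivial Schur multiplier. Then $s=k_{\min}=1$, so $m=1$ suffices and $\chi=|N|$.

\end{document}
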